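\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\nL}{\nabla^{\Lie(\cG)}}

\begin{document}

\title[Algebraic integrability via the adjoint morphism]{Algebraic Integrability of Transitive, Finite-Dimensional Lie Pseudogroups via the Adjoint Morphism}
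\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H05; 58H05; 14L10; 34M15}

\begin{abstract}
By a theorem of Arenas Tirado, Bl\'azquez Sanz and Casale, a transitive, finite-dimensional $\cD$-groupoid with centerless Lie algebra is isogenous to an algebraic group action if and only if the differential Galois group of its $\cD$-Lie algebra is finite, and it is the pullback of such an action if and only if that group is trivial. We give a short direct proof. The algebraic group, the isotropy subgroup and the map to the homogeneous space are all read off from the action of the pseudogroup on its infinitesimal generators, and the theory of parallelisms is not needed. We also show that an auxiliary condition in the original statement, concerning adapted frames, requires a connectedness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The easiest case of Lie's third theorem is that of a centerless Lie algebra, which the adjoint representation integrates to a group of matrices. In algebraic geometry, a related problem is to decide when a pseudogroup defined by algebraic differential equations, that is, a $\cD$-groupoid in the sense of Malgrange~\cite{Mal}, comes from the action of an algebraic group. Bl\'azquez-Sanz and Casale solved it for the symmetries of a parallelism of centerless type~\cite[Section~4]{BC}. They also treated transitive Lie algebras of rational vector fields that are centerless and normal~\cite[Theorem~5.12]{BC}, and this was developed further by Casale, Loray, Pereira and Touzet~\cite{CLPT}. The criterion for all transitive, finite-dimensional $\cD$-groupoids $\cG$ with centerless Lie algebra $\fg$ is due to Arenas Tirado, Bl\'azquez Sanz and Casale~\cite[Theorems~3.10 and~3.11]{ABC}: $\cG$ is the pullback of an action groupoid when the Galois group of its linearized equation is trivial, it is isogenous to one when that group is finite, and conversely.

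The proof in~\cite{ABC}, the only one we know of, has three stages. A parallelism is constructed on a bundle of adapted frames, the criterion of~\cite{BC} is applied to it, and the resulting map is made to descend through the isotropy group. The criterion of~\cite{BC} is in turn proved by showing that $\fg$ is algebraic and comparing the Galois groups of the reciprocal and Darboux--Cartan connections. We replace all of this by the following observation.

\smallskip
\textit{If the infinitesimal generators of $\cG$ are rational, then $\cG$ acts on them by constant matrices. These matrices form the group $G$. Those that come from germs fixing a point $o$ form the subgroup $H$, and those that come from germs sending $o$ to $y$ form the image of $y$ in $G/H$.}
\smallskip

The verification occupies Section~\ref{ss:adjoint}. It uses Chevalley's theorem on constructible sets and a count of dimensions. No integrability result from~\cite{ABC,BC,CLPT} is used, and the criterion for parallelisms comes out as the case $H=\{1\}$. The theorems of~\cite{ABC} then follow as Theorems~\ref{thm:trivial} and~\ref{thm:finite}.

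Our statements differ from the original ones at one point. Each theorem in~\cite{ABC} lists a further condition, on the Galois group of a connection $\nabla$ on the bundle of adapted frames. Finiteness of $\Gal(\nabla)$ is indeed equivalent to the other conditions. Triviality of $\Gal(\nabla)$ is equivalent to them when the isotropy group is connected, but Example~\ref{ex:counter} shows that it is strictly weaker in general. Theorem~\ref{thm:trivial} says exactly what it amounts to.

\begin{Remark}
The ingredients have precedents. The use of $\Aut(\fg)$ to handle a centerless Lie algebra is already present in~\cite{BC}, and centerless groups play a similar role in Buium's theory of differential algebraic groups~\cite{Bui}. The action of symmetries on the algebra of Killing fields is a standard tool for rigid geometric structures~\cite{Gro}, and our map to $G/H$ is an algebraic developing map. Composing elements at generic points, as we do in Lemma~\ref{lem:group}, goes back to Weil~\cite{Wei}. Our contribution is to apply the adjoint action to the whole groupoid, so that $G$, $H$ and the map appear together.
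\end{Remark}

\section{Preliminaries}

This section fixes the setting, which is that of~\cite[Section~2]{ABC}. The variety $M$ is complex, smooth and irreducible, of dimension $n$. Algebraic groups need not be connected. We shall use the following facts from~\cite[Sections~AG.10, 1.3 and~6.8]{Bor}: the image of a morphism of varieties is constructible; a constructible subgroup of an algebraic group is closed; the quotient of a linear algebraic group by a closed subgroup is a smooth variety.

\subsection{Finite-dimensional $\cD$-groupoids}

Let $\Aut_k(M)$ be the algebraic groupoid of $k$-jets of local biholomorphisms of $M$, with source map $s$ and target map $t$.

\begin{Definition}
A \emph{$\cD$-groupoid} on $M$ is a sequence $\cG=\{\cG_k\}$ of Zariski closed subsets $\cG_k\subset\Aut_k(M)$, each dominating the previous one, with two properties. First, its ideal is stable under total derivatives. Second, each $\cG_k$ is a smooth subgroupoid over some dense Zariski open subset of $M$, and is the closure of its restriction to any such subset. It is \emph{transitive} if $\cG_0=M\times M$, and \emph{finite-dimensional} if $\cG_{k+1}\to\cG_k$ is an isomorphism for all large $k$. A \emph{solution} of $\cG$ is a local biholomorphism whose jets all lie in $\cG$.
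\end{Definition}

From now on $\cG$ is transitive and finite-dimensional. We identify it with $\cG_k\simeq\cG_{k+1}$ for a large $k$, and put $r=\dim\cG-n$. We write $\cG_{xy}$ for the set of elements with source $x$ and target $y$, and $\cG_{x\bullet}=s^{-1}(x)$. All our statements are unaffected by shrinking $M$ to a dense Zariski open subset. After doing so, $\cG$ is a smooth algebraic groupoid with two standard properties.

\begin{enumerate}
\item[(P1)] \emph{Each element of $\cG$ is the jet of a unique germ of solution.} Indeed, in local coordinates the total derivatives are $n$ commuting vector fields on $\cG$, and their Frobenius leaves are the graphs $z\mapsto j_z\sigma$ of the solutions. We identify elements with germs.

\item[(P2)] \emph{The map $(s,t)\colon\cG\to M\times M$ is surjective and smooth.} Its image is an equivalence relation containing a dense Zariski open set, so one class contains a dense Zariski open subset of $M$, to which we restrict. Smoothness holds over a generic pair of points, and spreads to all pairs by composing with solutions on both sides.
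\end{enumerate}

Fix a point $o\in M$ and let $K=\cG_{oo}$ be its isotropy group. By (P2), $\dim K=r-n$, and $t\colon\cG_{o\bullet}\to M$ is a principal $K$-bundle.

\subsection{The $\cD$-Lie algebra and its Galois group}

An \emph{infinitesimal generator} of $\cG$ is a local holomorphic vector field whose flow consists of solutions. Linearizing $\cG$ along the identity gives a vector bundle $\Lie(\cG)\subset J^k(TM)$ of rank $r$, with fiber $T_{\rm id}\,\cG_{x\bullet}$ at $x$. It carries a flat algebraic connection $\nL$, whose horizontal sections are the jets $j^kX$ of the generators. The germs of generators at a point thus form an $r$-dimensional Lie algebra $\fg$, called the Lie algebra of $\cG$.

We need only one fact from Picard--Vessiot theory~\cite[Chapter~1 and Appendix~D]{PS}. The Galois group of a flat rational connection is trivial if and only if its local horizontal sections are rational, and it is finite if and only if they are algebraic. Here a section is called algebraic if its coefficients in a rational frame are algebraic functions. In particular,
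\begin{equation}\label{eq:PV}
\begin{aligned}
\Gal\bigl(\nL\bigr)\text{ is trivial}&\iff\text{all generators of $\cG$ are rational},\\
\Gal\bigl(\nL\bigr)\text{ is finite}&\iff\text{all generators of $\cG$ are algebraic}.
\end{aligned}
\end{equation}

\subsection{Adapted frames}\label{ss:frames}

A \emph{bundle of adapted frames} is the orbit under $\cG$ of a $k$-frame at $o$. It is a copy of $P=\cG_{o\bullet}$, with projection $p=t\colon P\to M$. A generator $X$ lifts to the vector field on $P$ whose flow is $\sigma\mapsto\exp(\varepsilon X)\circ\sigma$, and $\nabla$ denotes the connection on $TP$ for which these lifts are horizontal. Right translation by $\sigma$ identifies $\Lie(\cG)_{p(\sigma)}$ with $T_\sigma P$ and sends the jet of $X$ to the value of its lift. Hence
\begin{equation}\label{eq:pullback}
(TP,\nabla)\simeq p^*\bigl(\Lie(\cG),\nL\bigr).
\end{equation}

The group $K$ preserves $\nabla$ and permutes the components of $P$ transitively, so $\Gal(\nabla)$ may be computed on any one component $P_0$. The fibers of $P_0\to M$ are the orbits of the stabilizer of $P_0$ in $K$, which contains the identity component $K^\circ$. Therefore the field of invariants
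\[
L=\C(P_0)^{K^\circ}
\]
is a finite extension of $\C(M)$, and $L=\C(M)$ if $K$ is connected. We choose a smooth irreducible variety $M_L$ with function field $L$, together with an \'etale map $M_L\to M$ inducing this extension.

\section{Integrability of $\cD$-groupoids with centerless Lie algebra}

Let $\pi\colon M\dashrightarrow N$ be a dominant map between irreducible varieties of the same dimension, and let $\mathcal H$ be a transitive finite-dimensional $\cD$-groupoid on $N$. Shrink $M$ so that $\pi$ is \'etale. The \emph{pullback} $\pi^*\mathcal H$ is the $\cD$-groupoid formed by the germs $\sigma$ such that $\pi\circ\sigma=\tau\circ\pi$ for some $\tau\in\mathcal H$. It is transitive and finite-dimensional, and its generators are the pullbacks of those of $\mathcal H$. Two $\cD$-groupoids are \emph{isogenous} if they have a common pullback under generically finite dominant maps from an irreducible variety.

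\subsection{The model: action groupoids}\label{ss:model}

Let an algebraic group $G$ act faithfully on an irreducible homogeneous space $G/H$. The germs of the translations by elements of $G$ form a transitive finite-dimensional $\cD$-groupoid, the \emph{action groupoid} $G\ltimes(G/H)$. Its generators are the fundamental vector fields of the action, which are regular. Consequently, \emph{every pullback of an action groupoid has rational generators}. We now prove the converse in the centerless case.

\subsection{The adjoint morphism}\label{ss:adjoint}

In this subsection we assume that $\fg$ is centerless and that all generators of $\cG$ are rational. After shrinking $M$, we may regard $\fg$ as a Lie algebra of regular vector fields on $M$. Every germ of generator is then the germ of a unique element of $\fg$.

Let $\sigma\in\cG$ and $X\in\fg$. The flow of $\sigma_*X$ is $\sigma\circ\exp(\varepsilon X)\circ\sigma^{-1}$, so $\sigma_*X$ is again a germ of generator. This defines a map
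\[
\Ad\colon\cG\to\GL(\fg),\qquad \Ad(\sigma)X=\sigma_*X.
\]

\begin{Lemma}\label{lem:Ad}
The map $\Ad$ is a morphism of varieties, and it has the following properties.
\begin{enumerate}
\item[(a)] $\Ad(\sigma\circ\tau)=\Ad(\sigma)\Ad(\tau)$ whenever $\sigma$ and $\tau$ are composable.
\item[(b)] If $\sigma$ is a solution with connected domain, then $\Ad(j_z\sigma)$ does not depend on $z$.
\item[(c)] $\Ad(\exp\varepsilon X)=e^{-\varepsilon\ad X}$ for $X\in\fg$ and small $\varepsilon$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $k$-jets of a basis of $\fg$ form a regular frame of $\Lie(\cG)$. In this frame, $\Ad(\sigma)$ is the matrix of the map $j^k_{s(\sigma)}X\mapsto j^k_{t(\sigma)}(\sigma_*X)$, which depends regularly on $j^{k+1}\sigma\in\cG_{k+1}\simeq\cG$. Part (a) is the chain rule. Part (b) holds because an identity ${\rm d}\sigma(X)=Y\circ\sigma$ that is valid near one point is valid on the whole domain. Part (c) follows from the formula $\frac{\rm d}{{\rm d}\varepsilon}(\exp\varepsilon X)_*Y=-[X,(\exp\varepsilon X)_*Y]$.
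\end{proof}

\begin{Lemma}\label{lem:group}
The image $G=\Ad(\cG)$ is a closed subgroup of $\GL(\fg)$, and $\Lie(G)=\ad\fg\simeq\fg$.
\end{Lemma}

\begin{proof}
For $g\in G$ let $F_g=\Ad^{-1}(g)$. By Lemma~\ref{lem:Ad}(b), the sets $s(F_g)$ and $t(F_g)$ contain nonempty open sets for the transcendental topology. They are constructible, so they contain dense Zariski open subsets of $M$. Hence, for any $g,h\in G$, the set $s(F_g)$ meets $t(F_h)$, and $gh\in G$ by Lemma~\ref{lem:Ad}(a). Since $G$ is also stable under inversion, it is a constructible subgroup, and therefore closed.

Every fiber $F_g$ dominates $M$, so $\dim G\le\dim\cG-n=r$. On the other hand, $\Lie(G)$ contains $\ad\fg$ by Lemma~\ref{lem:Ad}(c), and $\dim\ad\fg=r$ because $\fg$ is centerless.
\end{proof}

The image $H=\Ad(K)$ is a closed subgroup of $G$. For each $y\in M$, the set $\cG_{oy}$ is a single $K$-orbit, so its image under $\Ad$ is a left coset of $H$. We put
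\[
\pi\colon M\to G/H,\qquad \pi(y)=\Ad(\cG_{oy}).
\]
This is a morphism, since it is induced by the $K$-invariant morphism $\cG_{o\bullet}\to G\to G/H$.

\begin{Proposition}\label{prop:main}
The variety $G/H$ is irreducible, $G$ acts faithfully on it, $\pi$ is \'etale, and $\cG=\pi^*\bigl(G\ltimes(G/H)\bigr)$.
\end{Proposition}

\begin{proof}
Let $x,y\in M$, and write $\pi(x)=aH$ and $\pi(y)=bH$. From $\cG_{xy}=\cG_{oy}\circ\cG_{ox}^{-1}$ we get
\begin{equation}\label{eq:key}
\Ad(\cG_{xy})=bHa^{-1}=\{g\in G\mid g\cdot\pi(x)=\pi(y)\}.
\end{equation}
Together with Lemma~\ref{lem:Ad}(b), this gives the equality of germs
\begin{equation}\label{eq:equiv}
\pi\circ\sigma=\Ad(\sigma)\cdot\pi\qquad\text{for all }\sigma\in\cG.
\end{equation}

Apply \eqref{eq:equiv} to the flow of $X\in\fg$. It shows that ${\rm d}\pi$ sends $X$ to the fundamental vector field of $-\ad X$. As $\ad\fg=\Lie(G)$, these fields span the tangent spaces of $G/H$, so $\pi$ is a submersion. Moreover,
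\[
\dim G/H\ge r-\dim K=n,
\]
so $\pi$ is \'etale. By \eqref{eq:equiv}, each $g\in G$ sends some point of $\pi(M)$ into $\pi(M)$, and hence preserves the component of $G/H$ containing $\pi(M)$. Since $G$ acts transitively, there is no other component.

By \eqref{eq:equiv}, every element of $\cG$ covers a translation. Conversely, let $\tau\colon(M,x)\to(M,y)$ be a germ with $\pi\circ\tau=g\cdot\pi$ for some $g\in G$. By \eqref{eq:key}, $g=\Ad(\sigma)$ for some $\sigma\in\cG_{xy}$. Then $\pi\circ\tau=\pi\circ\sigma$, and $\tau=\sigma$ because $\pi$ is injective near $y$. Thus $\tau\in\cG$ and $g=\Ad(\tau)$. Finally, if $g$ acts trivially on $G/H$, we may take $\tau={\rm id}$, which gives $g=1$.
\end{proof}

\subsection{The integrability theorems}

It remains to relate the two connections that appear in the statements.

\begin{Lemma}\label{lem:frames}
The group $\Gal(\nabla)$ is finite if and only if the generators of $\cG$ are algebraic. It is trivial if and only if their pullbacks to $M_L$ are rational.
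\end{Lemma}

\begin{proof}
By \eqref{eq:pullback}, the coefficients of the horizontal sections of $\nabla$ are the functions $u=f\circ p$, where $f$ is a coefficient of a horizontal section of $\nL$. This gives both ``if'' parts.

Conversely, suppose that $u$ is algebraic over $\C(P_0)$, with minimal equation $u^d+c_1u^{d-1}+\dots+c_d=0$. A fundamental vector field $A$ of the action of $K^\circ$ is tangent to the fibers of $p$, so $Au=0$, and therefore $\sum_i(Ac_i)u^{d-i}=0$. By minimality, $Ac_i=0$ for all $i$ and $A$, that is, $c_i\in L$. Hence $u$ is algebraic over $\C(M)$, and $u\in L$ if $d=1$.
\end{proof}

\begin{Theorem}\label{thm:trivial}
Let $\cG$ be a transitive finite-dimensional $\cD$-groupoid on $M$ whose Lie algebra $\fg$ is centerless. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\Gal\bigl(\nL\bigr)$ is trivial.
\item[(b)] $\Gal(\nabla)$ is trivial.
\item[(c)] $\cG=\pi^*\bigl(G\ltimes(G/H)\bigr)$ for an algebraic group $G$ with Lie algebra $\fg$, a closed subgroup $H$ such that $G$ acts faithfully on $G/H$, and a dominant rational map $\pi\colon M\dashrightarrow G/H$.
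\end{enumerate}
Then {\rm(a)} and {\rm(c)} are equivalent, and they imply {\rm(b)}. Condition {\rm(b)} holds if and only if the pullback of $\cG$ to $M_L$ satisfies {\rm(c)}. In particular, all three conditions are equivalent when the isotropy group of $\cG$ is connected.
\end{Theorem}

\begin{proof}
By \eqref{eq:PV}, condition (a) says that the generators are rational. This follows from (c) by Section~\ref{ss:model}, and it implies (c) by Lemma~\ref{lem:group} and Proposition~\ref{prop:main}. By Lemma~\ref{lem:frames}, condition (b) is condition (a) for the pullback of $\cG$ to $M_L$. This gives the other assertions, since $L=\C(M)$ when $K$ is connected.
\end{proof}

\begin{Theorem}\label{thm:finite}
Let $\cG$ be a transitive finite-dimensional $\cD$-groupoid on $M$ whose Lie algebra $\fg$ is centerless. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Gal\bigl(\nL\bigr)$ is finite, that is, its Lie algebra is zero.
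\item[(b)] $\Gal(\nabla)$ is finite.
\item[(c)] $\cG$ is isogenous to $G\ltimes(G/H)$ for an algebraic group $G$ with Lie algebra $\fg$ and a closed subgroup $H$ such that $G$ acts faithfully on $G/H$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:PV} and Lemma~\ref{lem:frames}, both (a) and (b) say that the generators are algebraic. Since $\fg$ has finite dimension, this means that $q^*\cG$ has rational generators for some generically finite dominant map $q\colon\widetilde M\to M$ with $\widetilde M$ irreducible. By Theorem~\ref{thm:trivial}, the latter holds if and only if $q^*\cG$ is a pullback of an action groupoid as in (c).
\end{proof}

\begin{Remark}
Let $\cG$ be the groupoid of symmetries of a rational parallelism form $\omega$ of centerless type, and suppose that its generators are rational. The isotropy is trivial, so $\pi$ takes values in $G$. Let $\omega_G$ be the left invariant Maurer--Cartan form. Both $\omega$ and $\pi^*\omega_G$ are invariant under the transitive groupoid $\cG$, so they differ by a constant linear isomorphism. By the Maurer--Cartan equation, this is an isomorphism of Lie algebras. We thus recover the result of~\cite{BC} on which the proof in~\cite{ABC} rests.
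\end{Remark}

We end by showing that the implication (b)$\,\Rightarrow\,$(a) of Theorem~\ref{thm:trivial} can fail for a disconnected isotropy group. It is asserted without this restriction in~\cite[Proposition~3.8(a) and Theorem~3.10]{ABC}, but a generator whose lift to $P$ is rational need not be rational on $M$.

\begin{Example}\label{ex:counter}
Let $M=(\C^*)^2$, with coordinates $(u,v)$. Let $\cG$ be the $\cD$-groupoid of local biholomorphisms that preserve
\[
\frac{{\rm d}u}{u}\qquad\text{and}\qquad\frac{({\rm d}v)^2}{u^2v}.
\]
In the local coordinates $(u,w)$, where $w=\sqrt v$, its solutions are $(u,w)\mapsto(\lambda u,\pm\lambda w+\mu)$. So $\cG$ is transitive and finite-dimensional, with isotropy group of order two. Its generators are spanned by
\[
X_1=u\partial_u+2v\partial_v,\qquad X_2=2\sqrt v\,\partial_v,\qquad\text{with }[X_2,X_1]=X_2.
\]
The Lie algebra is centerless. As $X_2$ is not rational, conditions (a) and (c) of Theorem~\ref{thm:trivial} fail.

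Take $o=(1,1)$ and the branch of $\sqrt v$ with value $1$ at $o$. The elements of $P=\cG_{o\bullet}$ are the germs
\[
(u,v)\mapsto\Bigl(\lambda u,\ \bigl(\beta+\lambda(\sqrt v-1)\bigr)^2\Bigr),\qquad(\lambda,\beta)\in(\C^*)^2.
\]
The derivative of the second component with respect to $v$ at $o$ is $\lambda\beta$, so $\lambda$ and $\beta$ are regular functions of the $1$-jet. Hence $P\simeq(\C^*)^2$ is irreducible, and $p(\lambda,\beta)=(\lambda,\beta^2)$. The lifts of $X_1$ and $X_2$ are $\lambda\partial_\lambda+\beta\partial_\beta$ and $\pm\partial_\beta$. They are regular on $P$, so condition (b) holds.
\end{Example}

\end{document}
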